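\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\rk}{rk}

\title[Logarithmic discriminants and scattering equations]{Logarithmic discriminants and the Galois group of the scattering equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the logarithmic discriminant of a $3$-connected hyperplane arrangement is an irreducible hypersurface, and we compute the degree of the associated branch cycle. For the arrangement of a $3$-connected graph, we show that the Galois group of the critical points is the full symmetric group. In particular, the scattering equations of $n\geq 5$ particles have Galois group $S_{(n-3)!}$, and their discriminant is irreducible of degree $2(n-3)(n-3)!\,(\frac12+\dots+\frac1{n-3})$. The ramification is controlled by a Cartwright-Sturmfels ideal of maximal minors.
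\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the critical points of a product of powers of linear forms, and the way they collide and are permuted as the exponents vary. Their number was found by Varchenko \cite{Va} and by Orlik and Terao \cite{OT}. The equations that define them are the likelihood equations of a linear model \cite{Hu,ST}. For the moduli space $M_{0,n}$ they are the scattering equations of Cachazo, He and Yuan \cite{CHY}. For a graph they describe the harmonic functions with prescribed energies, on which Abrams and Kenyon \cite{AK} studied the Galois action.

The exponents for which a critical point degenerates form the logarithmic discriminant of Kayser, Kretschmer and Telen \cite{KKT}. They proved that it is irreducible under a genericity hypothesis, found its degree for generic arrangements, and observed that it can be reducible. For $M_{0,n}$ they computed the first few cases and left the general case open. We settle this case, prove irreducibility for all $3$-connected arrangements, and determine the Galois group for all graphs. To our knowledge, the Galois group had not been determined for general $n$ even for $M_{0,n}$.

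Our starting point is a theorem of Conca, De Negri and Gorla \cite{CDG}. Cartwright-Sturmfels ideals are closed under multigraded hyperplane sections, so the maximal minors of a row graded matrix generate a radical ideal, however special the matrix is. Critical points form the fibers of a coordinatewise product map. This map has the same Jacobian as the coordinatewise quotient map, whose fibers are the kernels of a row graded matrix. Radicality then says that critical points collide only in pairs at the general point of the discriminant.

The comparison between products and quotients is not new: compare \cite{AK,Be}. The quotient variety is studied by Berget and Fink \cite{BF}. Theorem~\ref{ram} below is close to a result of Denham, Schulze and Walther \cite{DSW}, who proved that the second degeneracy scheme of a $3$-connected configuration is integral. We also use the likelihood correspondence over a compactification as in \cite{Hu}, transpositions as in \cite{Ha}, and the soft limits of \cite{CHY}.

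\bigskip

Let $E$ be a set with $m\geq2$ elements and let $L\subseteq\CC^E$ be a subspace of dimension $r$. Let $M$ be the matroid of the coordinate functions $x_e$ on $L$. We assume that $M$ is connected. For $u\in\CC^E$ and $F\subseteq E$ we write $u_F=\sum_{e\in F}u_e$, and we set
$$U=\{x\in\PP(L) : x_e\neq0 \text{ for all } e\},\qquad \Lambda=\{u\in\CC^E : u_E=0\}.$$
The \emph{critical points} of $u\in\Lambda$ are the zeros on $U$ of the form $\sum u_e\,d\log x_e$. A general $u$ has $\beta=\beta(M)$ critical points, all nondegenerate, where $\beta(M)$ is the beta invariant of Crapo \cite{Cr}. Their monodromy group $\Gamma\subseteq S_\beta$ is the \emph{Galois group} of $L$. The \emph{logarithmic discriminant} $\Delta\subset\PP(\Lambda)$ is the closure of the set of those $u$ that have a degenerate critical point.

\begin{mainthm}
Assume that $M$ is $3$-connected and $m\geq4$.
\begin{enumerate}
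\item $\Delta$ is an irreducible hypersurface. For some integer $\nu\geq1$, a general $u\in\Delta$ has $\nu$ critical points of multiplicity $2$ and $\beta-2\nu$ nondegenerate ones. The group $\Gamma$ is generated by a conjugacy class of products of $\nu$ disjoint transpositions.
\item With $F$ running over the nonempty proper flats of $M$, one has
$$\nu\deg\Delta=(r-1)\beta+\sum_F\Big(2\rk F-1-\frac{2r|F|}{m}\Big)\beta(M|F)\,\beta(M/F).$$
\item If $L$ or $L^\perp$ is the arrangement of a graph, then $\nu=1$ and $\Gamma=S_\beta$.
\item For $n\geq5$, the scattering equations have Galois group $S_{(n-3)!}$, and their discriminant is an irreducible hypersurface of degree
$$2(n-3)\,(n-3)!\,\Big(\frac12+\frac13+\dots+\frac1{n-3}\Big).$$
\end{enumerate}
\end{mainthm}

The arrangement of a connected graph consists of the vectors $x_{ab}=z_a-z_b$, where $z$ is a function on the vertices. Its critical points are the solutions of
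$$\sum_{b\sim a}\frac{u_{ab}}{z_a-z_b}=0\quad\text{for every vertex } a,$$
up to affine transformations of $z$. For the complete graph $K_{n-1}$ one has $U=M_{0,n}$, with the last point at infinity, and these are the scattering equations. The degrees in (4) begin with $4,30,208,1540$.

\section{The ramification divisor}

We denote by $x*y$ and $y/x$ the coordinatewise product and quotient. Let $Y\subseteq\PP(L)\times\PP(L^\perp)$ be the open set where $x*y\neq0$, and let
$$\mu:Y\longrightarrow\PP(\Lambda),\qquad (x,y)\longmapsto x*y.$$
For matroids we refer to \cite{Ox}. We write $\rk^*$ for the rank function of the dual matroid and $c(S)=\rk S+\rk^*S-|S|$. If $M$ is $3$-connected, then $c(S)\geq2$ whenever $2\leq|S|\leq m-2$.

We use three facts from \cite{Cr}. A matroid with at least two elements has $\beta>0$ exactly when it is connected. If $e$ is neither a loop nor a coloop, then $\beta(M)=\beta(M/e)+\beta(M\setminus e)$. Finally, $\beta(M)=\beta(M^*)$ for $m\geq 2$.

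\begin{rmks}\label{easy}
(1) A point $x\in U$ is critical for $u$ exactly when $u/x\in L^\perp$. So the scheme of critical points of $u$ is $\mu^{-1}(u)\cap(U\times\PP(L^\perp))$, which is the whole fiber if no $u_e$ vanishes. The map $\mu$ has degree $\beta$. Hence the multiplicities of the isolated points of any fiber add up to at most $\beta$.

(2) The map $\mu$ is symmetric in $L$ and $L^\perp$.

(3) If $i,j$ are parallel, then the critical scheme is that of $M\setminus i$ with exponent $u_i+u_j$ at $j$. By (2), the same holds for a series pair and $M/i$, provided that $u_i+u_j$ and all the $u_e$ are nonzero.

(4) The minor $N=M/A\setminus B$ is realized by the space $L_N$ of restrictions to $E\setminus(A\cup B)$ of the vectors of $L$ that vanish on $A$. The space $L_N^\perp$ is obtained in the same way from the vectors of $L^\perp$ that vanish on $B$. We write $\mu_N$, $\Lambda_N$ for the corresponding objects, and regard $\Lambda_N$ as a subspace of $\Lambda$.
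\end{rmks}

\begin{lemma}\label{minors}
Let $A$ be an independent flat of $M$ and let $B$ be an independent flat of $M^*$ disjoint from $A$. Assume that $N=M/A\setminus B$ is connected and has at least two elements. Over a general $u\in\PP(\Lambda_N)$ there are $\beta(N)$ points $(x,y)$ at which $\mu$ is \'etale, and such that the zero sets of $x$ and $y$ are $A$ and $B$. They are general points of $\PP(L_N)\times\PP(L_N^\perp)$.
\end{lemma}

\begin{proof}
The locus where $x$ vanishes on $A$ and $y$ vanishes on $B$ is identified with $\PP(L_N)\times\PP(L_N^\perp)$, and $\mu$ restricts to $\mu_N$ on it. The $x_e$ with $e\in A$ and the $y_e$ with $e\in B$ are coordinates transversal to this locus. Since $A$ and $B$ are flats, no other coordinate vanishes at its general point. So near such a point $u_e$ is a unit times $x_e$ for $e\in A$, and a unit times $y_e$ for $e\in B$. Hence $\mu$ is \'etale there.
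\end{proof}

The following is part of the Main Theorem of \cite{CDG} and of the corollary to its proof.

\begin{thm}[Conca, De Negri, Gorla]\label{CS}
Consider a standard $\ZZ^p$-graded polynomial ring and a $p\times q$ matrix over it, with $p\leq q$. Assume that the nonzero entries of the $i$-th row have as degree the $i$-th unit vector. Then the $p$-minors generate a Cartwright-Sturmfels ideal. In particular, this ideal is radical.
\end{thm}

For the rest of this section $M$ is $3$-connected and $m\geq4$. Fix an element $0\in E$ and set $E'=E\setminus\{0\}$, $p=m-1$ and $T=(\CC^*)^{E'}$. For $\theta\in T$ let $A(\theta)$ be the $p\times(p+1)$ matrix of the linear map
$$L\oplus L^\perp\longrightarrow\CC^{E'},\qquad (x,y)\longmapsto(\theta_ex_e-y_e)_{e\in E'}.$$
Let $W\subseteq T$ be the scheme defined by its maximal minors.

\begin{prop}\label{det}
The scheme $W$ is reduced, and it is either empty or irreducible of codimension $2$. Moreover:
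\begin{enumerate}
\item At a general point of $W$ the rank is $p-1$, and the relation among the rows involves every row.
\item For $j\geq2$, the locus where the rank is $p-j$ has codimension at least $j+2$ in $T$.
\end{enumerate}
\end{prop}

\begin{proof}
The matrix with rows $s_ex_e-t_ey_e$ is row graded over $\CC[s_e,t_e : e\in E']$. By Theorem~\ref{CS} its ideal of maximal minors is radical. Localizing and dehomogenizing, we see that $W$ is reduced.

A relation among the rows of $A(\theta)$ is a vector $\lambda$ supported in $E'$ with $\lambda\in L$ and $\lambda*\theta\in L^\perp$. Let $\cN_S$ be the set of pairs $(\theta,[\lambda])$ where $\lambda$ is a relation with support $S$. The pair $(\lambda,\lambda*\theta)$ ranges over an open subset of $(L\cap\CC^S)\oplus(L^\perp\cap\CC^S)$, a space of dimension $|S|-c(S)$. It determines $\theta$ on $S$, and $\theta$ is arbitrary elsewhere. So $\cN_S$ is empty or irreducible of dimension $p-1-c(S)$. It is empty if $|S|=1$, it has dimension at most $p-3$ if $2\leq|S|<p$, and it has dimension at most $p-2$ if $S=E'$.

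Every component of the locus of maximal minors of a $p\times(p+1)$ matrix has codimension at most $2$. Hence, if $W$ is not empty, it is the closure of the image of $\cN_{E'}$, and (1) holds. The pairs $(\theta,[\lambda])$ for which the rank is at most $p-2$ then form a set of dimension at most $p-3$. Since the fiber over a point of rank $p-j$ has dimension $j-1$, we get (2).
\end{proof}

\begin{thm}\label{ram}
The Jacobian divisor $R$ of $\mu$ is reduced and irreducible, of bidegree $(m-r-1,r-1)$. At a general point $(x,y)\in R$ the image of $d\mu$ is a hyperplane. It is defined by a vector $\omega\in\CC^E$ with pairwise distinct entries, such that
$$\omega*x\in L\quad\text{and}\quad\omega*y\in L^\perp.$$
\end{thm}

\begin{proof}
The complement of $Y$ has codimension at least $2$. Comparing canonical classes gives the bidegree. Both entries are positive, so $R\neq0$. The matroids $M/e$ and $M\setminus e$ are connected, so by Lemma~\ref{minors} no divisor $x_e=0$ or $y_e=0$ is a component of $R$. We may therefore work where $x_ey_e\neq0$ for all $e\in E'$.

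There the two maps $x*y$ and $y/x$ take values in $T/\CC^*$. Their logarithmic differentials are
$$(\xi,\eta)\longmapsto\eta/y+\xi/x\quad\text{and}\quad(\xi,\eta)\longmapsto\eta/y-\xi/x.$$
So they have the same Jacobian divisor. After pulling back along $T\to T/\CC^*$, the second map becomes the restriction to an open set of the projection
$$\{(\theta,[x:y])\in T\times\PP(L\oplus L^\perp) : A(\theta)(x,y)=0\}\longrightarrow T.$$
This projection is an isomorphism over $T\setminus W$. By Proposition~\ref{det}, the preimage of a proper closed subset of $W$ has dimension at most $p-2$. Thus every component of the Jacobian divisor dominates $W$.

Near a general point of $W$, row and column operations reduce $A$ to an identity block and a row $(g_1,g_2)$. The scheme $W$ is defined by $g_1,g_2$ and is reduced of codimension $2$. So $g_1,g_2$ are part of a system of coordinates, and the projection is the blow-up of $W$. Its Jacobian vanishes to order one along the exceptional divisor. This shows that $R$ is reduced and irreducible, and that $d\mu$ has corank one at its general point.

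Let $(x,y)\in R$ be general and let $\theta=y/x$. The kernel of $A(\theta)$ is spanned by $(x,y)$ and another vector $(\xi,\eta)$. The equality $\xi*y=x*\eta$ holds on $E'$. It holds on $E$ as well, because both sides lie in $\Lambda$. The vector $\omega=\xi/x=\eta/y$ is not constant, and it annihilates $L*y+x*L^\perp$. So it defines the image of $d\mu$.

Suppose that $\omega_i=\omega_j$ for distinct $i,j\in E'$. Then a nonzero vector in the kernel of $A(\theta)$ has a zero set $S\subsetneq E'$ that contains $i$ and $j$. Such vectors lie in a space of dimension $p+1-|S|-c(S)$, and they determine $\theta$ outside $S$. So the points of $T$ that admit one form an irreducible set of dimension at most $p-c(S)\leq p-2$, which is stable under changing $\theta_i$. Its closure must be $W$. By Proposition~\ref{det}\,(1), the $i$-th row then lies in the span of the other rows for two different values of $\theta_i$. This forces $x_i=y_i=0$, a contradiction. Since the element $0$ was arbitrary, all entries of $\omega$ are distinct.
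\end{proof}

We must also control the critical points that leave $U$. Let $X$ be the wonderful compactification of $U$ \cite{DP}, obtained by blowing up all the intersections of hyperplanes. Its boundary $D=\sum D_F$ has normal crossings and is indexed by the nonempty proper flats. The open stratum of $D_F$ is the product of the complements of the arrangements $M|F$ and $M/F$. The bundle $\Omega=\Omega^1_X(\log D)$ has rank $r-1$ and is generated by the forms $\sum u_e\,d\log x_e$ with $u\in\Lambda$; see \cite{Hu}.

The zeros of these forms define a projective bundle $\cL\subset X\times\PP(\Lambda)$ over $X$. It is the union of $U\times\PP(L^\perp)$ and of the prime divisors $\cL_F$ that lie over the $D_F$. The projection $\bar\mu:\cL\to\PP(\Lambda)$ is proper and agrees with $\mu$ on $U\times\PP(L^\perp)$.

\begin{lemma}\label{boundary}
The linear form $u_F$ vanishes to order exactly one along $\cL_F$.
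\end{lemma}

\begin{proof}
Write $L=L^F\oplus L'$, where $L^F$ consists of the vectors that vanish on $F$. Near a general point of $D_F$ we have $x=x^0+sx^1$, with $x^0\in L^F$ and $x^1\in L'$ normalized, and $s=0$ defines $D_F$. Pairing our form with $s\,\partial/\partial s$ gives the equation
$$u_F+s\sum_{e\notin F}u_e\,x^1_e/x_e=0\quad\text{on }\cL.$$
At a general point of $\cL_F$, the vector $y^0=(u_e/x^0_e)_{e\notin F}$ is general in the orthogonal complement of $L^F$ in $\CC^{E\setminus F}$, and it is independent of $x^1$. The sum above is $\sum_{e\notin F}y^0_ex^1_e$. If it vanished identically, the projection of $L$ to $\CC^{E\setminus F}$ would be $L^F$, and $M$ would be disconnected.
\end{proof}

\begin{thm}\label{disc}
Part (1) of the Main Theorem holds. At a general point $u\in\Delta$, the tangent hyperplane is defined by a vector $\omega$ with pairwise distinct entries, and
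\begin{equation}\label{iso}
\sum_{e}u_e\,\omega_e^2=0.
\end{equation}
In particular $\Delta$ is not a hyperplane, and its affine cone is not invariant under translation by the difference of two unit vectors.
\end{thm}

\begin{proof}
By Lemma~\ref{boundary}, each $\cL_F$ is either contracted by $\bar\mu$ or maps onto the hyperplane $u_F=0$ without ramification. So $R$ is the only divisor that can contribute to the branch divisor of $\bar\mu$. Projective space is simply connected, so $\Gamma$ is generated by the local monodromies around the branch divisor. Since $\beta=\beta(M/e)+\beta(M\setminus e)\geq2$, this divisor is not empty. Hence $\Delta=\overline{\mu(R)}$ is an irreducible hypersurface.

Let $\nu$ be the degree of $R\to\Delta$. As $R$ is reduced, its ramification index is $2$. So the local monodromy around $\Delta$ is a product of $\nu$ disjoint transpositions. All these monodromies are conjugate because $\Delta$ is irreducible.

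The tangent hyperplane at a general $u=x*y$ is defined by the vector $\omega$ of Theorem~\ref{ram}. The sum in \eqref{iso} is the scalar product of $\omega*x\in L$ and $\omega*y\in L^\perp$, so it is zero. If $\Delta$ were a hyperplane, \eqref{iso} would make $\omega*\omega$ a linear combination of $\omega$ and $(1,\dots,1)$. Then $\omega$ would take at most two values, which is false. The claim on translations also follows from the distinctness of the entries.

In particular, the fiber of $\bar\mu$ over a general point of $\Delta$ misses the divisors $\cL_F$. This gives the count of critical points in (1).
\end{proof}

\begin{prop}\label{degree}
Part (2) of the Main Theorem holds.
\end{prop}

\begin{proof}
Let $d=r-1$ and let $H$ be the hyperplane class of $\PP(\Lambda)$. The variety $\cL$ is the zero scheme of a section of $\Omega\boxtimes\mathcal O(1)$. So its class is $\sum c_{d-i}(\Omega)H^i$, and by adjunction the ramification divisor of $\bar\mu$ has class $2K_X+D+dH$. The direct image of this divisor is $\nu\Delta$. Hence
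$$\nu\deg\Delta=d\,c_d(\Omega)+(2K_X+D)\cdot c_{d-1}(\Omega).$$
Here $c_d(\Omega)=\beta$. By the residue sequence, $D_F\cdot c_{d-1}(\Omega)$ is the signed Euler characteristic of the open stratum of $D_F$, namely $\beta(M|F)\beta(M/F)$.

The hyperplane class of $\PP(L)$ pulls back to $h=\sum_{F\ni e}D_F$ for every $e$. Averaging over $e$ gives $h=\frac1m\sum|F|\,D_F$. The formula now follows from $K_X=-rh+\sum(\rk F-1)D_F$.
\end{proof}

\section{Simple branching}

We now prove that $\nu=1$ for graphs. We use the following criterion.

\begin{lemma}\label{crit}
Let $M$ be $3$-connected with $m\geq4$. Suppose that some fiber of $\mu$ contains $\beta-2$ points where $\mu$ is \'etale and an isolated point of multiplicity $2$. Then $\nu=1$ and $\Gamma=S_\beta$.
\end{lemma}

\begin{proof}
The double point lies on $R$, so this fiber lies over a point of $\Delta$. The $\beta-2$ \'etale points persist over the nearby general points of $\Delta$. Hence $\nu=1$. By Theorem~\ref{disc}, $\Gamma$ is generated by transpositions. It is transitive because $Y$ is irreducible, so it is $S_\beta$.
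\end{proof}

\begin{prop}\label{triad}
Let $M$ be $3$-connected with $m\geq5$, and let $\{e,i,j\}$ be a cocircuit. Assume that the simplification $N_0$ of $N=M/e$ is $3$-connected, has at least four elements, and has $\nu=1$. Then $M$ has $\nu=1$.
\end{prop}

\begin{proof}
Let $\Delta_N\subset\PP(\Lambda_N)$ be the preimage of the discriminant of $N_0$ under the map that adds the exponents in each parallel class. Let $u$ be a general point of $\Delta_N$, and let $\omega$ define the tangent hyperplane at $u$. By Theorem~\ref{disc} applied to $N_0$, the hypersurface $\Delta_N$ is not a hyperplane and \eqref{iso} holds. Moreover $\omega_i\neq\omega_j$. Indeed $i$ and $j$ are not parallel in $N$, since otherwise $c(\{e,i,j\})\leq1$.

By hypothesis, $u$ has $\beta(N)-2$ nondegenerate critical points for $N$ and one double critical point.

In $M\setminus e$ the elements $i,j$ are in series. Consider the exponents that do not have $\beta(M\setminus e)$ nondegenerate critical points for $M\setminus e$. By Remark~\ref{easy}\,(3), they lie in finitely many hyperplanes together with a proper closed set defined in terms of $u_i+u_j$ and the remaining coordinates. Since $\omega_i\neq\omega_j$, this union does not contain $\Delta_N$. So $u$ has $\beta(M\setminus e)$ critical points for $M\setminus e$, all nondegenerate.

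The critical points of the first kind are the points of $\mu^{-1}(u)$ with $x_e=0$. Those of the second kind are the points with $y_e=0$. We claim that no point is of both kinds. Granting this, the equation $x_ey_e=0$ reduces near each point to $x_e=0$ or to $y_e=0$. So the multiplicities in $\mu^{-1}(u)$ are those just listed, and Lemma~\ref{crit} applies.

Suppose that the claim is false. The variety $Z=\{x_e=y_e=0\}$ is irreducible of dimension $m-4=\dim\Delta_N$, so it dominates $\Delta_N$. We may take $u=x*y$ with $(x,y)\in Z$ general. Then $\omega$ annihilates the image of the tangent space of $Z$. This means that the vectors $\omega*x$ and $\omega*y$ in $\CC^{E\setminus e}$ extend to vectors $\xi\in L$ and $\eta\in L^\perp$. By \eqref{iso},
$$0=\sum_{k\neq e}u_k\omega_k^2=\sum_{k\neq e}\xi_k\eta_k=-\xi_e\eta_e.$$

If $\eta_e=0$, then $\omega$ annihilates the image of $d\mu_{M\setminus e}$ at $(x,y)$. This is impossible, because the critical points for $M\setminus e$ are nondegenerate.

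If $\xi_e=0$, then in the same way $\mu_N$ is ramified along $Z$. But $Z$ is the product of $\PP(L_N)$ and a hyperplane of $\PP(L_N^\perp)$. So the irreducible Jacobian divisor of $N_0$ would have degree $0$ in $x$. This contradicts Theorem~\ref{ram}.
\end{proof}

From now on we identify a graph with its arrangement. To deal with graphs that have no vertex of degree $3$, we need to tell their critical points apart.

\begin{lemma}\label{separate}
Let $H$ be a simple $3$-connected graph with Galois group $S_{\beta(H)}$, and let $a,b,c$ be distinct vertices. For general $u$, the function $\rho=(z_a-z_c)/(z_b-z_c)$ takes pairwise distinct values at the critical points.
\end{lemma}

\begin{proof}
There is an induced path $P$ from $a$ to $c$ that avoids $b$ and such that $H-V(P)$ is connected. This goes back to Tutte \cite{Tu}, and we recall the argument.

Choose an induced path from $a$ to $c$ avoiding $b$ so that the component $K$ of $H-V(P)$ containing $b$ is as large as possible. Mark $a$, $c$ and the vertices of $P$ adjacent to $K$. If another component had neighbors on both sides of a marked vertex, rerouting $P$ through it would enlarge $K$. So the neighbors of any other component lie between two consecutive marked vertices. These two vertices would then separate it from $K$. Hence there is no other component.

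Let $e$ be the edge of $P$ at $a$. We check that the loopless graphs $H/P$ and $H/(P\setminus e)\setminus e$ are $2$-connected. Removing the image of a vertex of $P$ leaves them connected, because $H-V(P)$ is connected and contains neighbors of both $a$ and $c$. Removing any other vertex $w$ leaves them connected, because $H-w$ is $2$-connected.

Apply Lemma~\ref{minors} to $(A,B)=(P,\emptyset)$ and to $(A,B)=(P\setminus e,\{e\})$. Over a general $u$ that vanishes on $P$ we obtain two \'etale points of $\mu$. At the first $\rho=0$, and at the second $\rho$ is finite and nonzero. So for general $u$ some two critical points have different values of $\rho$. Since the Galois group is doubly transitive, any two do.
\end{proof}

\begin{prop}\label{vertex}
Let $G$ be a simple $3$-connected graph and let $v$ be a vertex such that $H=G-v$ is $3$-connected and has $\nu=1$. Then $G$ has $\nu=1$.
\end{prop}

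\begin{proof}
Let $a_1,\dots,a_k$ be the neighbors of $v$, so that $k\geq3$, and let $C$ be the set of edges at $v$. For $F\subseteq C$ set $G_F=G/F\setminus(C\setminus F)$. Delete and contract the edges of $C$ one at a time. The last edge is a bridge exactly when all the others have been deleted. Hence
\begin{equation}\label{count}
\beta(G)=(k-1)\beta(H)+\sum_{|F|\geq2}\beta(G_F).
\end{equation}

Let $u^0\in\Lambda_H$ be general. If $|F|\geq2$ and $\beta(G_F)>0$, then Lemma~\ref{minors} applies to $(F,C\setminus F)$. Indeed $G_F$ has no loops, and $G\setminus(C\setminus F)$ is connected and has no bridges. We obtain $\sum_{|F|\geq2}\beta(G_F)$ distinct \'etale points of $\mu$ over $u^0$. They persist over all nearby exponents.

To find the remaining points, fix an edge $e_0$ of $H$ and set $z$ equal to $0$ and $1$ at its ends. The exponent of $e_0$ then drops out of the critical equations, and the other exponents are free parameters. Put $u_{va_l}=\varepsilon w_l$ and divide the equation at $v$ by $\varepsilon$. At $\varepsilon=0$ the system consists of the critical equations of $H$ and of
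\begin{equation}\label{soft}
\sum_{l=1}^k\frac{w_l}{z_v-z_{a_l}}=0.
\end{equation}

Let $z^{(1)},\dots,z^{(\beta(H))}$ be the critical points of $u^0$ for $H$. For $z=z^{(t)}$, equation \eqref{soft} describes the hyperplane sections of the rational normal curve
$$C_t:\quad z_v\longmapsto\big[1/(z_v-z^{(t)}_{a_l})\big]_{l=1,\dots,k}.$$
This curve passes through the coordinate points for $z_v=z^{(t)}_{a_l}$ and through $[1:\dots:1]$ for $z_v=\infty$. So it determines the tuple $(z^{(t)}_{a_l})_l$ up to an affine transformation. By Lemma~\ref{separate}, the curves $C_t$ are pairwise distinct. By biduality, so are their dual hypersurfaces, which are irreducible and not linear.

Choose $w$ general on the dual of $C_1$. Then \eqref{soft} has one double root and $k-3$ simple roots for $t=1$, and $k-1$ simple roots for $t>1$. All these roots are finite and different from the $z^{(t)}_{a_l}$. The critical points of $H$ are nondegenerate. So at $\varepsilon=0$ the whole system has $(k-1)\beta(H)-2$ simple solutions and one double solution.

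Near the double solution, the solutions form a two-sheeted cover of the space of parameters. It is branched along a hypersurface. This hypersurface is not contained in $\varepsilon=0$, since the roots of \eqref{soft} are simple for general $w$. Choose a nearby point of it with $\varepsilon\neq0$. All the points found above remain distinct. By \eqref{count}, the corresponding fiber of $\mu$ has $\beta(G)-2$ \'etale points and a double point. We conclude by Lemma~\ref{crit}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Parts (1) and (2) are Theorem~\ref{disc} and Proposition~\ref{degree}.

For (3), by Remark~\ref{easy}\,(2) we may assume that $L$ is the arrangement of a simple $3$-connected graph $G$. We show that $\nu=1$ by induction on the number of vertices. For $K_4$ one has $\beta=2$, so $\nu=1$. Let $G$ have at least five vertices.

Suppose that $G$ has a vertex of degree $3$. Some edge at that vertex has a contraction whose simplification is $3$-connected \cite{AES}, and Proposition~\ref{triad} applies. Otherwise $G$ has minimum degree at least $4$. Then some vertex can be deleted leaving a $3$-connected graph \cite{CKL}, and Proposition~\ref{vertex} applies. So $\nu=1$, and $\Gamma$ is a transitive group generated by transpositions. Hence $\Gamma=S_\beta$.

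For (4), apply (3) and (2) to $K_q$ with $q=n-1$, and set $d=n-3$. Then $r=q-1$, $\beta=d!$ and $2r/m=4/q$. The flats that contribute to (2) are the cliques on $k$ vertices with $2\leq k\leq q-1$. For these, $\beta(M|F)\beta(M/F)=(k-2)!\,(q-k-1)!$. Therefore
$$\deg\Delta=d\cdot d!+q!\sum_{k=2}^{q-1}\frac1{q-k}\Big(\frac3k-\frac1{k-1}-\frac2q\Big).$$
Let $h=1+\frac12+\dots+\frac1d$. By partial fractions, the sum equals
$$\frac3q\Big(2h-1+\frac1{q-1}\Big)-\frac{2h}{q-1}-\frac{2h}q=\frac{d(2h-3)}{q(q-1)}.$$
Hence $\deg\Delta=2d\cdot d!\,(h-1)$.
\end{proof}

The Galois group of an arbitrary graph follows. A graph with at least two edges and $\beta>0$ is $2$-connected. It is then obtained by $2$-sums from cycles, bonds and simple $3$-connected graphs, called its $3$-connected components \cite{Ox}.

\begin{cor}
Let $G$ be a loopless $2$-connected graph with $3$-connected components $G_1,\dots,G_s$. Its Galois group is $S_{\beta(G_1)}\times\dots\times S_{\beta(G_s)}$. In particular, its critical equations are solvable by radicals over $\CC(u)$ if and only if $\beta(G_t)\leq4$ for every $t$.
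\end{cor}

\begin{proof}
Let $L$ be the $2$-sum of $L_1$ and $L_2$ along an element $e$. Vectors of $L$, of $L^\perp$ and of $\Lambda$ are pairs of vectors for $L_1$ and $L_2$ whose $e$-th coordinates agree up to a fixed sign. So each of $\PP(L)$, $\PP(L^\perp)$ and $\PP(\Lambda)$ is birational to the product of the corresponding spaces for $L_1$ and $L_2$. Under these identifications $\mu=\mu_1\times\mu_2$. Thus the Galois group is the product of the two Galois groups. Cycles and bonds have $\beta=1$, and the Main Theorem covers the other components.
\end{proof}

\begin{rmk}
Part (3) of the Main Theorem does not extend to all $3$-connected arrangements. Let $L$ consist of the values at $m$ distinct points of the polynomials of degree less than $r$, with $3\leq r\leq m-3$. Up to rescaling the coordinates, $L^\perp$ consists of the values of the polynomials of degree less than $m-r$, and $\mu$ is multiplication of polynomials. So $\Gamma$ is $S_{m-2}$ acting on the $(r-1)$-element subsets of the roots of the product. Here $\nu=\binom{m-4}{r-2}$ and $\deg\Delta=2(m-3)$, in agreement with (2). We have not classified the arrangements with $\nu>1$. For a general $3$-connected arrangement, therefore, our formula determines only the product $\nu\deg\Delta$.
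\end{rmk}

\begin{thebibliography}{99}

\bibitem{AK} A. Abrams, R. Kenyon, \emph{Fixed-energy harmonic functions.} Discrete Anal. 2017, Paper No. 18.

\bibitem{AES} K. Ando, H. Enomoto, A. Saito, \emph{Contractible edges in $3$-connected graphs.} J. Combin. Theory Ser. B 42 (1987), 87--93.

\bibitem{BF} A. Berget, A. Fink, \emph{The external activity complex of a pair of matroids.} Preprint, 2024.

\bibitem{Be} D. I. Bernstein, \emph{Generic symmetry-forced infinitesimal rigidity: translations and rotations.} SIAM J. Appl. Algebra Geom. 6 (2022); arXiv:2003.10529.

\bibitem{CHY} F. Cachazo, S. He, E. Y. Yuan, \emph{Scattering equations and Kawai-Lewellen-Tye orthogonality.} Phys. Rev. D 90 (2014), 065001.

\bibitem{CKL} G. Chartrand, A. Kaugars, D. R. Lick, \emph{Critically $n$-connected graphs.} Proc. Amer. Math. Soc. 32 (1972), 63--68.

\bibitem{CDG} A. Conca, E. De Negri, E. Gorla, \emph{Universal Gr\"obner bases and Cartwright-Sturmfels ideals.} Int. Math. Res. Not. IMRN 2020, no. 7, 1979--1991.

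\bibitem{Cr} H. H. Crapo, \emph{A higher invariant for matroids.} J. Combinatorial Theory 2 (1967), 406--417.

\bibitem{DP} C. De Concini, C. Procesi, \emph{Wonderful models of subspace arrangements.} Selecta Math. (N.S.) 1 (1995), 459--494.

\bibitem{DSW} G. Denham, M. Schulze, U. Walther, \emph{Matroid connectivity and singularities of configuration hypersurfaces.} Lett. Math. Phys. 111 (2021), Paper No. 11.

\bibitem{Ha} J. Harris, \emph{Galois groups of enumerative problems.} Duke Math. J. 46 (1979), 685--724.

\bibitem{Hu} J. Huh, \emph{The maximum likelihood degree of a very affine variety.} Compos. Math. 149 (2013), 1245--1266.

\bibitem{KKT} L. Kayser, A. Kretschmer, S. Telen, \emph{Logarithmic discriminants of hyperplane arrangements.} Le Matematiche 80 (2025).

\bibitem{OT} P. Orlik, H. Terao, \emph{The number of critical points of a product of powers of linear functions.} Invent. Math. 120 (1995), 1--14.

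\bibitem{Ox} J. Oxley, \emph{Matroid theory.} Second edition, Oxford University Press, 2011.

\bibitem{ST} B. Sturmfels, S. Telen, \emph{Likelihood equations and scattering amplitudes.} Algebr. Stat. 12 (2021), 167--186.

\bibitem{Tu} W. T. Tutte, \emph{How to draw a graph.} Proc. London Math. Soc. (3) 13 (1963), 743--767.

\bibitem{Va} A. Varchenko, \emph{Critical points of the product of powers of linear functions and families of bases of singular vectors.} Compositio Math. 97 (1995), 385--401.

\end{thebibliography}
\end{document}
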